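# A short proof of the uniform Bahadur representation for quantile graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Belloni, Chen and Chernozhukov [BCC, Theorem 3], including the two rate theorems on which it rests. One deterministic lemma gives the sparsity, the rate and the refitted rate of both penalized estimators. One Bernstein inequality controls the random errors. The printed theorem is false in two boundary regimes, for which we give counterexamples and the correct statement.

## 1. Known results and what is new

[BCC] estimate sparse conditional quantile functions by a three-step orthogonal-score method. Their Theorem 3 says that the estimator is asymptotically linear, uniformly over nodes, coefficients, quantile levels and conditioning events. It extends the result of Belloni, Chernozhukov and Kato [BCK] for a single regression. Uniform representations for other estimators appear in [BK], [GW] and [JHS]. I know of no other proof of the theorem of [BCC].

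That proof uses about twenty lemmas, drawn from three separate theories:

- Penalized quantile regression is treated as in [BC], with cones, restricted and sparse eigenvalues, a minoration of the loss, contraction, and separate thresholding and refitting lemmas.
- The weighted post-Lasso is treated by the theory of continua of penalized M-estimators in [BCCW].
- The last step invokes the general Z-estimation theorem of [BCCW].

The proof below uses none of these. The new idea is to **minimize the penalized objective over sparse vectors first, and then show that this minimizer is global**. The score then needs to be linearized only at sparse vectors near the truth, which the last step requires anyway.

Sections 3–4 prove the theorem using only Sauer's lemma, Bernstein's inequality and elementary convexity. Section 5 checks the tuning rules of [BCC], and Section 6 gives the counterexamples.

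## 2. Statement

### Model

We observe $n$ i.i.d. copies of $(X,W)$, where $X=(X_a)_{a\in V}$. An index is $u=(a,\tau,\varpi)\in\mathcal U=V\times\mathcal T\times\mathcal W$. Here $\mathcal T\subset(0,1)$ is fixed and compact, and $\mathcal W\subset\mathbb R^{d_W}$ with $d_W$ fixed. We suppress $u$. Primed objects belong to a second index $u'$ with the same $a$.

Let $Y=X_a$, and let $Z$ be a row vector of $p$ functions of $X_{-a}$. Let $K=K_\varpi(W)$ be the indicator of the conditioning event. With $E_n$ the sample mean, put
$$\pi=EK,\quad N=n\pi,\quad Pg=E[Kg]/\pi,\quad \mathbb Pg=E_n[Kg]/\pi,\quad \|g\|_P^2=Pg^2 .$$
Given $X_{-a}$ and $K=1$, let $Q=Z\beta+r$ be the $\tau$-quantile of $Y$, and let $f$ be the density of $Y$ at $Q$. For $j\le p$, let $\gamma$ minimize $P[f^2(Z_j-Z\gamma)^2]$ subject to $\gamma_j=0$. Put
$$\theta=e_j-\gamma,\quad v=fZ\theta,\quad J=Pv^2,\quad \psi=\tau-1\{Y\le Q\},\quad \phi=\inf_{\eta\ne0}\frac{P[f(Z\eta)^2]}{P(Z\eta)^2},$$
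$$\ell=\log(p|V|n),\qquad \varepsilon=\sqrt{\ell/N},\qquad \rho=\sqrt s\,\varepsilon/\phi .$$
Thus $\phi$ is the $\underline f_u$ of [BCC]. Both $\phi$ and $\pi$ may tend to zero.

The symbols $\lesssim,\asymp,O,o$ are uniform in $u$ and in coordinates. "Whp" means with probability $1-o(1)$. As usual, suprema are assumed measurable.

### Assumptions

We use only the following consequences of Condition CI of [BCC]. As there, $\delta=\delta_n$ is a small negative power of $n$. The quantities $\bar f,\bar f',L_\beta$ of [BCC], which occur in none of the growth conditions of Condition CI, are constants.

**(A1)** $\|\beta\|_0\le s$ and $\|\gamma\|\lesssim1$. Some $s$-sparse $\bar\gamma$ with $\bar\gamma_j=0$ satisfies $\|\bar\gamma-\gamma\|+s^{-1/2}\|\bar\gamma-\gamma\|_1\lesssim\sqrt{s\ell/n}$.

**(A2)** The conditional density and its derivative are bounded. If $\|u-u'\|\le h\le1$, then $|f-f'|\le L_fh$, $E|K-K'|\le L_Kh$ and $\|\beta-\beta'\|\lesssim\sqrt h$. The conditioning events and, for each $a$, the subgraphs of the functions $Q$ have bounded VC dimension. Also $\operatorname{diam}\mathcal W\le n^{1/8}$.

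**(A3)** For unit vectors $\eta$ and all $k$,
$$P(Z\eta)^2\gtrsim1,\quad P(Z\eta)^4\lesssim1,\quad \|fZ\eta\|_P\lesssim\phi,\quad \|fvZ_k\|_P\lesssim\phi,\quad P|fvZ_k|^3\lesssim\delta^3\phi^3\sqrt N.$$

**(A4)** For unit $\eta$, $\|r\|_P+\|rZ\eta\|_P\lesssim\sqrt{s/n}$. Also $|P[fvr]|\le\delta/\sqrt n$.

**(A5)** Numbers $M_n\gtrsim1$ and $L_n$ bound the $L^4$ norms of $\max_{i,a}\|Z_i\|_\infty$ and $\max_i\sup_{u,j}|v_i|$, respectively. Moreover $L_f+L_K=o(\pi\sqrt n)$ and
$$s\ell\le\delta\phi^2\pi\sqrt n,\quad (s\ell)^{3/2}\le\delta^2\phi\sqrt N,\quad \max\{M_ns\sqrt\ell,\ M_n^2\sqrt{\ell\log n},\ L_n^2s\ell^{3/2}\}\le\delta\phi\sqrt N.$$

### Estimator

The following is Algorithm 4.3 of [BCC], with the objectives rescaled by constants. As there, it uses the true weights $f$. Let $\chi(y)=y(\tau-1\{y\le0\})$.

1. Let $\hat\beta$ minimize $\mathbb P\chi(Y-Zb)+\sum_k\lambda_k|b_k|$. Let $\tilde\beta$ be the unpenalized refit on $\{k:|\hat\beta_k|\ge t_k\}$.
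2. Let $\hat\gamma$ minimize $\frac12\mathbb P[f^2(Z_j-Zb)^2]+\sum_{k\ne j}\nu_k|b_k|$ subject to $b_j=0$. Let $\tilde\gamma$ be the unpenalized refit on its support, and put $\tilde v=f(Z_j-Z\tilde\gamma)$.
3. Put $\hat\psi_\alpha=\tilde v\,(\tau-1\{Y\le Z_j\alpha+Z_{-j}\tilde\beta_{-j}\})$. Let $\check\beta_j$ minimize $(\mathbb P\hat\psi_\alpha)^2/\mathbb P\hat\psi_\alpha^2$ over $|\alpha-\tilde\beta_j|\le w$.

The tuning may depend on the data. Call it *admissible* if, for a constant $c_0>1$, the following hold uniformly whp:

- **(T1)** $c_0|\mathbb P[Z_k\psi]|\le\lambda_k\asymp\varepsilon$ and $0<t_k\lesssim\varepsilon$.
- **(T2)** $c_0|\mathbb P[fvZ_k]|\le\nu_k\asymp\phi\varepsilon$ for $k\neq j$.
- **(T3)** $\rho=o(w)$ and $w=o(\phi)$.

Admissible tuning always exists. By (6) below, one can take $\lambda_k=t_k=C\varepsilon$, $\nu_k=C\phi\varepsilon$ and $w=\phi/\log n$.

**Theorem.** *Assume Condition CI, or just (A1)–(A5). For any admissible tuning, the following hold whp, for all $u,j$ and all choices of minimizers.*

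*(i) The vector $\hat\beta$, its thresholded version and $\tilde\beta$ have $O(s)$ nonzero entries and lie within $O(\rho)$ of $\beta$. The vectors $\hat\gamma$ and $\tilde\gamma$ have $O(s)$ nonzero entries and lie within $O(\rho)$ of $\gamma$.*

*(ii) With $\sigma^2=\tau(1-\tau)/E[Kv^2]$,*
$$\sigma^{-1}\sqrt n\,(\check\beta_j-\beta_j)=\mathbb U_n(u,j)+B_{uj}+O(\delta),\tag{1}$$
*where*
$$\mathbb U_n(u,j)=\frac{\sum_iK_iv_i\psi_i}{\sqrt{n\tau(1-\tau)E[Kv^2]}},\qquad B_{uj}=\frac{\sqrt N\,P[fvr]}{\sqrt{\tau(1-\tau)J}}=O\!\left(\frac{\delta\sqrt\pi}{\phi}\right).$$

The process $\mathbb U_n$ is that of [BCC]. Their uniform variable $U_i(a,\varpi)$ is the conditional distribution function evaluated at $Y_i$ when $K_i=1$, and can be drawn independently otherwise.

### Relation to the printed statements

Theorem 3 of [BCC] is (1) without $B_{uj}$. Its statement does not list conditions on the tuning. Its proof uses penalties that dominate the scores by a factor larger than one, and a window $w=c/\log n$. It also takes $J\asymp\phi^2$ to be bounded below, in the step "$j_n\ge c\mu_{\mathcal W}$".

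In that setting $B_{uj}=O(\delta)$, so **(1) is exactly the printed conclusion**, with rare events and approximation errors allowed. The same is true for vanishing $\phi$ if $r=0$ or $\phi\gtrsim\sqrt\pi$. In general, (1) shows that the printed conclusion holds if and only if $B_{uj}=O(\delta)$.

Part (i) is Theorems 1 and 2 of [BCC], except that their Theorem 1 prints $\phi^{-1/2}$ for $\phi^{-1}$. Section 6 shows that this exponent, the term $B_{uj}$ and an upper limit on $w$ are all needed.

## 3. Two lemmas

### A deterministic lemma

The proof combines a dual certificate, as in [W], with a count of large gradient coordinates, as in [ZH]. The certificate is built on a best sparse support instead of the true support. Write $\mathbb R^S$ for the vectors supported in $S$.

**Lemma 1.** *Let $A\ge1$. Let $\mathcal L:\mathbb R^p\to\mathbb R$ be convex, let $b^0$ be $s$-sparse, let $H$ be symmetric with eigenvalues in $[\kappa,A\kappa]$, and let $\lambda_k\in[\lambda,A\lambda]$, where $\kappa,\lambda>0$. Put*
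$$\mathcal N=\{b:\ \|b\|_0\le28A^6s,\ \ \|b-b^0\|\le28A^6\sqrt s\,\lambda/\kappa\}.$$
*Suppose that for each $b\in\mathcal N$ there is a vector $G(b)$ with*
$$\|G(b)-H(b-b^0)\|\le A\sqrt s\,\lambda,\qquad |g_k-G_k(b)|\le(1-1/A)\lambda_k\tag{2}$$
*for all $k$ and all subgradients $g\in\partial\mathcal L(b)$. Then $F(b)=\mathcal L(b)+\sum_k\lambda_k|b_k|$ has a minimizer, and every minimizer $\hat b$ lies in $\mathcal N$.*

*Suppose also that $S$ arises from $\operatorname{supp}\hat b$ by deleting some indices with $|\hat b_k|\le A\lambda/\kappa$. Then $\hat b_S$ and all minimizers of $\mathcal L$ on $\mathbb R^S$ lie in $\mathcal N$.*

**Proof.** Rescale $b$ and $\mathcal L$ so that $\lambda=\kappa=1$. Let $T=\operatorname{supp}b^0$. Call a set $S$ *small* if $S\supseteq T$ and $|S|\le26A^6s$.

*Minimizers on small sets are close to $b^0$.* Let $S$ be small, and let $b=b^0+d\in\mathbb R^S$ with $\|d\|=4A\sqrt s$. For $g\in\partial\mathcal L(b)$, the vector $z=g+(\lambda_k\operatorname{sgn}b_k)_k$ is a subgradient of $F$. By (2), $(z_k-G_k(b))d_k$ is nonnegative off $T$ and at least $-2A|d_k|$ on $T$. Hence
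$$z\cdot d\ge\|d\|^2-3A\sqrt s\,\|d\|>0.$$
So $F$ increases strictly along each ray beyond this sphere. Its minimizers on $\mathbb R^S$ therefore exist and lie within $4A\sqrt s$ of $b^0$.

*The best of them is global.* Let $b$ minimize $F$ over the union of all $\mathbb R^S$ with $S$ small. Then $\|G(b)\|\le5A^2\sqrt s$, so the set
$$S^*=T\cup\{k:|G_k(b)|\ge1/A\}$$
is small. For $k\notin S^*$, every $g\in\partial\mathcal L(b)$ has $|g_k|<\lambda_k$, by (2). But optimality gives a subgradient with $|g_k|=\lambda_k$ on $\operatorname{supp}b$. Hence $b\in\mathbb R^{S^*}$, and so $b$ minimizes $F$ on $\mathbb R^{S^*}$.

Take $g\in\partial\mathcal L(b)$ with $-g_k\in\lambda_k\partial|b_k|$ for all $k\in S^*$. For every $y\in\mathbb R^p$,
$$F(y)-F(b)\ge\sum_{k\notin S^*}(\lambda_k-|g_k|)\,|y_k|.$$
Thus $b$ is a global minimizer, and every global minimizer lies in $\mathbb R^{S^*}$. By the first step, each is within $4A\sqrt s$ of $b^0$.

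*Refitting.* For $S$ as in the statement, $\|\hat b_S-b^0\|\le10A^4\sqrt s$. Let $b=\hat b_S+d\in\mathbb R^S$ with $\|d\|=18A^5\sqrt s$. Then $b\in\mathcal N$, and (2) gives $g\cdot d\ge\|d\|^2-17A^5\sqrt s\,\|d\|>0$ for $g\in\partial\mathcal L(b)$. The ray argument applies again. ∎

### Elementary consequences of the assumptions

Put $M=(\log n)^{1/4}M_n$ and $L=(\log n)^{1/4}\max(1,L_n)$. Then (A5) gives
$$\begin{gathered}s\varepsilon\le\delta\phi^2,\qquad \sqrt N\rho^2\le\delta,\qquad s\ell\rho\le\delta^2,\\ Ms\varepsilon\le(\log n)^{1/4}\delta\phi,\qquad M^2\varepsilon\le\delta\phi,\qquad L^2s\ell\le\delta\phi\sqrt N.\end{gathered}\tag{3}$$
Let $\Omega$ be the set of observations with $\|Z\|_\infty\le M$ and $|v|\le L$ for all $u,j$. By Markov's inequality the whole sample lies in $\Omega$ whp. In particular, $\Pr(\Omega^c)\le1/n$ for large $n$.

Put $H_1=P[fZ^\top Z]$ and $H_2=P[f^2Z^\top Z]$. For unit $\eta$,
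$$\phi\lesssim P[f(Z\eta)^2]\le\|fZ\eta\|_P\|Z\eta\|_P\lesssim\phi.$$
So the eigenvalues of $H_1$ are $\asymp\phi$, and those of $H_2$ are $\asymp\phi^2$. Together with the normal equations for $\gamma$, this gives
$$P[fvZ]=Je_j^\top,\qquad J\asymp\phi^2.\tag{4}$$

Let $\|u-u'\|\le h\le n^{-1/2}$ and $\eta=\theta-\theta'$. Since $\eta_j=0$, (4) at $u$ and $u'$ gives
$$\pi\phi^2\|\eta\|^2\lesssim E[Kf^2(Z\eta)^2]=E[(K'f'^2-Kf^2)\,Z\eta\,Z\theta']\lesssim(L_fh+\sqrt{L_Kh})\|\eta\|.$$
As $\pi\phi^2\ge n^{-1/2}$, it follows that
$$\|\theta-\theta'\|\lesssim n^{3/4}\sqrt h.\tag{5}$$

### A uniform Bernstein inequality

Consider families of functions bounded on $\Omega$ by a fixed power of $n$. Say that a family has *size* $m\geq1$ if, for each constant $A$, its restriction to any $n^2$ points of $\Omega$ has an $n^{-A}$-net in the maximum norm with $e^{O(m\ell)}$ elements. Sums and products of boundedly many such families again have size $m$. We use three kinds of family.

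- The families $\tau,Z_k,f,v$ have size 1. Use a polynomially fine net of $\mathcal U$, (A2) and (5).
- The families $K$ and $1\{Y\le Q\}$ have size 1. Indeed, by Sauer's lemma a class of VC dimension $D$ has at most $(n^2+1)^D$ traces on $n^2$ points.
- The family $1\{Y\le Z(b^*+d)\}$ has size $m$ if $\|d\|_0\lesssim m$ and $b^*$ ranges over $e^{O(\ell)}$ fixed vectors. Apply Sauer's lemma to half-spaces, for each $b^*$ and each support. The same holds with a strict inequality.

**Lemma 2.** *Let a family have size $m$, with $|g|\le B$ on $\Omega$ and $B\ge1$. Fix a constant $A$. Outside an event of probability $e^{-A\ell}$, if the sample lies in $\Omega$, then every member satisfies*
$$|(E_n-E)g|\lesssim\sqrt{Eg^2\,m\ell/n}+Bm\ell/n.$$
*Applied to the functions $Kg$, this reads*
$$|(\mathbb P-P)g|\lesssim\|g\|_P\sqrt m\,\varepsilon+Bm\varepsilon^2.\tag{6}$$

**Proof.** Since $|E[g1_{\Omega^c}]|\le\sqrt{Eg^2/n}$, we may assume that $g=0$ off $\Omega$. We use Devroye's large ghost sample [D]. Let $x$ be a large multiple of $m\ell$, and suppose that some $g$ satisfies
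$$|(E_n-E)g|>C\big(\sqrt{xEg^2/n}+Bx/n\big).$$
Add $n^2-n$ independent observations, and let $\bar E$ be the mean over the resulting pool of $n^2$ points. By Chebyshev's inequality, with conditional probability at least $1/2$,
$$|\bar Eg-Eg|\le4B/n,\qquad \bar Eg^2\le Eg^2+4B^2/n.$$
In that case some element of a $1/n$-net on the pool satisfies the previous inequality, with $\bar E$ and $C/8$ in place of $E$ and $C$.

Given the unordered pool, the sample is drawn from it without replacement. Bernstein's inequality remains valid for such sampling [H, Theorem 4]. For large $C$, the original event thus has probability at most $4e^{O(m\ell)-x}$. ∎

## 4. Proof of the theorem

We work on the event that the sample lies in $\Omega$, that (T1)–(T3) hold, and that (6) holds for the $O(\log n)$ families used below.

For a vector $b$, put
$$x=Z(b-\beta)-r,\qquad D_b=1\{Y\le Zb\}-1\{Y\le Q\}.$$
Given $X_{-a}$ and $K=1$, the mean of $D_b$ is $fx+O(x^2)$, and the mean of $|D_b|$ is $O(|x|)$. Suppose that
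$$\|b\|_0\lesssim s,\qquad\|b-\beta\|\lesssim R,\qquad R\ge\rho.\tag{7}$$
Then $\|x\|_P\lesssim R$, so $P[Z_k^2D_b^2]\lesssim R$. By (6),
$$|(\mathbb P-P)[Z_kD_b]|+|(\mathbb P-P)[fZ_kD_b]|\lesssim\sqrt{sR}\,\varepsilon+Ms\varepsilon^2.\tag{8}$$
If also $\|b-\beta\|_1\lesssim\phi$, then
$$|(\mathbb P-P)[vD_b]|\lesssim\phi\sqrt{sR}\,\varepsilon+Ls\varepsilon^2.\tag{9}$$
When $\phi\gtrsim1$, this is again immediate from (6). Vanishing $\phi$ is treated at the end of the section.

### Step 1: quantile regression

Apply Lemma 1 to $\mathcal L(b)=\mathbb P\chi(Y-Zb)$, with
$$b^0=\beta,\quad H=H_1,\quad \kappa\asymp\phi,\quad\lambda\asymp\varepsilon,\quad G(b)=P[Z^\top D_b].$$
For unit $\eta$, (A3) and (A4) give
$$|\eta\cdot(G(b)-H_1(b-\beta))|\lesssim P[|Z\eta|(|r|+x^2)]\lesssim\sqrt{s/n}+\|b-\beta\|^2.$$
On $\mathcal N$ the last term is $O(\rho^2)=o(\varepsilon)$, whatever the constant $A$. So the first half of (2) holds for a large constant $A$.

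Every subgradient satisfies
$$\big|g_k+\mathbb P[Z_k\psi]-\mathbb P[Z_kD_b]\big|\le\mathbb P[|Z_k|1\{Y=Zb\}]\lesssim Ms\varepsilon^2.$$
The last bound is (6), applied to a function of $P$-norm zero. By (8) with $R=\rho$, (3) and (T1),
$$|g_k-G_k(b)|\le\lambda_k/c_0+o(\varepsilon).$$
This gives the second half of (2). Lemma 1 proves the claims about $\beta$.

### Step 2: weighted least squares

Apply Lemma 1 on the coordinates $k\ne j$, with
$$b^0=\bar\gamma,\quad H=H_2,\quad\kappa\asymp\phi^2,\quad\lambda=\nu:=\min_k\nu_k,\quad G(b)=H_2(b-\gamma).$$
The first half of (2) holds because $\|H_2(\bar\gamma-\gamma)\|\lesssim\phi^2\sqrt s\,\varepsilon\lesssim\sqrt s\,\nu$. The gradient satisfies
$$g_k-G_k(b)=-\mathbb P[fvZ_k]+(\mathbb P-P)[f^2Z_kZ]\,(b-\gamma).$$
By (6) and (3), the entries of $(\mathbb P-P)[f^2Z^\top Z]$ are $O(\varepsilon)$. On $\mathcal N$ we have $\|b-\gamma\|_1\lesssim s\nu/\phi^2$. So the last term is $O(s\varepsilon\nu/\phi^2)=o(\nu)$, and (T2) gives (2).

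This proves (i). With (A1), it also shows that $\Delta=\tilde\gamma-\gamma$ satisfies
$$\|\Delta\|\lesssim\rho,\qquad \|\Delta\|_1\lesssim\sqrt s\,\rho\le\delta\phi.$$

### Step 3: the score

For $\alpha$ in the window, write $\alpha=\beta_j+h$ and $R=\rho+|h|$. Let $b$ be $\tilde\beta$ with its $j$th entry replaced by $\alpha$. By (i) and (T3), condition (7) holds, $R=o(\phi)$, and $\|b-\beta\|_1\lesssim\phi$.

Since $\hat\psi_\alpha=(v-fZ\Delta)(\psi-D_b)$ and $P[fZ\psi]=0$,
$$\mathbb P\hat\psi_\alpha=\mathbb P[v\psi]-P[vD_b]+P[fZ\Delta\,D_b]-(\mathbb P-P)[vD_b]-(\mathbb P-P)[f(\psi-D_b)Z]\,\Delta .$$
We treat the last four terms in order, using $\sqrt s\,\varepsilon=\phi\rho$.

- By (4), $P[vD_b]=Jh-P[fvr]+O(P[|v|x^2])$. By (A3) and (A4), $P[|v|x^2]\lesssim\phi R^2+s/n\lesssim\phi R^2$.
- The next term is $O(\|fZ\Delta\|_P\|x\|_P)=O(\phi\rho R)$.
- By (9) and (3), the next is $O(\phi^2\rho\sqrt R+\phi\delta/\sqrt N)$.
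- By (6), (8) and (3), the last is $O(\|\Delta\|_1(\varepsilon+\sqrt{sR}\,\varepsilon))=O(\phi\rho^2+\phi^2\rho\sqrt R)$.

Put $h^*=(\mathbb P[v\psi]+P[fvr])/J$. Throughout the window we have shown that
$$|\mathbb P\hat\psi_\alpha-J(h^*-h)|\lesssim\phi\big(R^2+\phi\rho\sqrt R+\delta/\sqrt N\big).\tag{10}$$
The right side is always $o(\phi^2R)$. When $R\lesssim\rho$, it is $O(\phi\delta/\sqrt N)$ by (3), because $\phi\rho^{3/2}=\sqrt{s\ell\rho/N}$.

By (6), $|\mathbb P[v\psi]|\lesssim\phi\varepsilon$. By Cauchy–Schwarz, $|P[fvr]|\lesssim\phi\sqrt{s/n}$. Hence $|h^*|\lesssim\rho$. So $\beta_j+h^*$ lies in the window, and the score there is $O(\phi\delta/\sqrt N)$.

The denominator $\mathbb P\hat\psi_\alpha^2$ is within constant factors of $\mathbb P\tilde v^2$, which does not depend on $\alpha$. It is nonzero, since (10) shows that the score is nonzero at the ends of the window. Therefore the score at the minimizer $\check h=\check\beta_j-\beta_j$ is also $O(\phi\delta/\sqrt N)$.

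Now apply (10) at $\check h$ twice. First it gives $|\check h-h^*|=o(\rho+|\check h|)$, so $|\check h|\lesssim\rho$. Then it gives
$$|\check h-h^*|\lesssim\frac{\delta}{\phi\sqrt N}.$$
Multiplying by $\sigma^{-1}\sqrt n=\sqrt{NJ/(\tau(1-\tau))}\asymp\phi\sqrt N$ yields (1). The bound on $B_{uj}$ follows from (A4).

### Proof of (9) for vanishing $\phi$

We use Maurey's sampling argument [P]. Let $u'$ be the nearest point of a fixed $n^{-3}$-net of $\mathcal U$, so that $\|\beta'-\beta\|_1\lesssim1/n$. Put $d=b-\beta'$. Then $\|d\|_1\lesssim\min(\sqrt s\,R,\phi)$.

Average $m$ independent vectors, each equal to $\|d\|_1\operatorname{sgn}(d_k)e_k$ with probability $|d_k|/\|d\|_1$. By (A3) and the variance of this average, some outcome $d_m$ satisfies
$$\|d_m\|_0\le m,\qquad\|d_m\|_1\le\|d\|_1,\qquad\|fvZ(d_m-d)\|_P\lesssim\phi R\sqrt{s/m}.$$
Take $m=1,2,4,\dots$, stopping with $d_m=d$ at the first $m\ge\|d\|_0$. Put $y_m=Z(\beta'+d_m)$ and $y_{1/2}=Q$. For all these $m$, including $1/2$, (A3) and (A4) give
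$$\|fv(y_m-Zb)\|_P\lesssim\phi R\sqrt{s/m},\qquad\|Z\theta\,(y_m-Q)\|_P\lesssim\phi.$$

Now $vD_b=\sum_{m\geq1} g_m$, where $g_m=v(1\{Y\le y_m\}-1\{Y\le y_{m/2}\})$ belongs to a family of size $m$. The conditional density at $y$ is at most $f+O(|y-Q|)$. Using $v=fZ\theta$ and Cauchy–Schwarz,
$$Pg_m^2\lesssim P\Big[|fv(y_m-y_{m/2})|\,\big(|v|+|Z\theta|(|y_m-Q|+|y_{m/2}-Q|)\big)\Big]\lesssim\phi^2R\sqrt{s/m}.$$
By (6), $|(\mathbb P-P)g_m|\lesssim\phi\sqrt R\,(sm)^{1/4}\varepsilon+Lm\varepsilon^2$. Summing over dyadic $m\lesssim s$ proves (9) and completes the proof of the theorem. ∎

## 5. The tuning rules of [BCC]

Let $1/n\le\xi\le1/\log n$. By (6) and (3), whp $\mathbb P[Z_kZ_l]=P[Z_kZ_l]+O(\varepsilon)$ for all $k,l$.

### The simulated penalty satisfies (T1)

Put
$$T_{uk}=\frac{\sum_iK_iZ_{ik}\psi_i}{\big(\tau(1-\tau)\sum_iK_iZ_{ik}^2\big)^{1/2}}.$$
Define $T^*_{uk}$ by replacing $\psi_i$ with $\tau-1\{U_i\le\tau\}$, for fresh uniform variables $U_i$. Let $\alpha_0=\xi/(|V|n^{1+2d_W})$. Let $\Lambda$ be the maximum over $a$ of the conditional $(1-\alpha_0)$-quantile of $\sup_{\tau,\varpi,k}|T^*_{uk}|$. The rule is
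$$\lambda_k=c_1\Lambda\sqrt{\tau(1-\tau)\mathbb PZ_k^2/N},\qquad t_k=\lambda_k/\mathbb PZ_k^2.$$
Here $c_1>1$ is any constant. The main text of [BCC] omits this factor, but the event $\Omega_1$ in their proof requires such slack, and [BCK] take $1.1$. It suffices to prove that whp $\Lambda\asymp\sqrt\ell$ and $\sup|T_{uk}|\le(1+o(1))\Lambda$.

*Upper bound.* Apply Lemma 2 to the observations $(X,W,U)$. On a whp event determined by the data, $\sup|T^*_{uk}|\lesssim\sqrt\ell$ except with probability $\alpha_0/n$. Markov's inequality for the conditional probability gives $\Lambda\lesssim\sqrt\ell$ whp.

*Lower bound.* Fix $u$ and the data. Let $T^*$ be the largest value of $\max_k|T^*_{uk}|$ in $|V|n$ independent simulations. It is the maximum absolute value of $e^\ell$ linear forms in independent standardized Bernoulli variables. The coefficient vectors have norm one, mutual distances $\gtrsim1$, and entries $O(M/\sqrt N)=O(\ell^{-1/2})$.

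We use Sudakov's minoration for independent random signs $\epsilon_i$ [T]: if $m$ vectors $t$ have mutual distances at least $a$ and entries bounded by $b$, then
$$E\max_t\sum_i\epsilon_it_i\gtrsim\min(a\sqrt{\log m},\,a^2/b).$$
With symmetrization and Jensen's inequality, this gives $ET^*\gtrsim\sqrt\ell$. Hoeffding's inequality gives $E(T^*)^2\lesssim\ell$. Also $\Pr(T^*>\Lambda)\le\xi$. Hence $\sqrt\ell\lesssim\Lambda+\sqrt{\xi\ell}$, so $\Lambda\gtrsim\sqrt\ell$.

*Domination.* For fixed $u$, the vectors $(T_{uk})_k$ and $(T^*_{uk})_k$ have the same law given $(Z_i,K_i)_i$. Thus $\Pr(\max_k|T_{uk}|>\Lambda)\le\alpha_0$. An $n^{-1/2}$-net of $\mathcal U$ has $O(|V|n^{1+2d_W})$ points, so whp $|T_{u'k}|\le\Lambda$ on the net.

Let $u'$ be the net point nearest to $u$. Then $E|K-K'|=o(\pi)$, and so $E[Z_k^2|K-K'|]=o(\pi)$. Compare both $1\{Y\le Q\}$ and $1\{Y\le Q'\}$ with $1\{Y\le Z\beta'\}$, using the bound on $P[Z_k^2D_b^2]$ before (8). This gives
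$$E[Z_k^2(K\psi-K'\psi')^2]=o(\pi).$$
By Lemma 2, the numerators of $T_{uk}$ and $T_{u'k}$ differ by $o(\sqrt{N\ell})$. Their denominators have ratio $1+o(1)$. This proves (T1).

### The Lasso penalty satisfies (T2)

For $k\ne j$, put $\zeta=KfvZ_k$ and $\omega=\phi\sqrt\pi$. The rule is
$$\nu_k=\frac{1.1\,z\,\hat\Gamma_k}{\pi\sqrt n},\qquad z=\Phi^{-1}(1-\xi/N_n),\qquad N_n=|V|p^2(pn^3)^{1+d_W}.$$
We allow any loadings that whp satisfy
$$\hat\Gamma_k\asymp\omega,\qquad \hat\Gamma_k\ge c_2(E_n\zeta^2)^{1/2}\quad\text{for a constant }c_2>1/1.1.\tag{11}$$
These are the properties of the loadings used in [BCC], in Assumption 4(b) and the proof of Theorem 2. Since $z^2\sim2\log(N_n/\xi)\asymp\ell$, we have $\nu_k\asymp\phi\varepsilon$.

By (4) and (A3), $E\zeta=0$ and $E\zeta^2\lesssim\omega^2$. By Hölder's inequality and the third moment in (A3),
$$E[\zeta^21_{\mathcal A}]=o(\omega^2)\quad\text{whenever }\Pr(\mathcal A)\le1/n.\tag{12}$$
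On $\Omega$, (3) gives $|\zeta|\lesssim ML=o(\omega\sqrt{n/\ell})$. Lemma 2 for $\zeta^21_\Omega$, together with (12), gives $E_n\zeta^2=E\zeta^2+o(\omega^2)$.

An $n^{-5/2}$-net of $\mathcal U$ yields at most $N_n$ triples $(u,j,k)$. Bernstein's inequality for $\zeta1_\Omega$ shows that whp all of them satisfy
$$\sqrt n\,|E_n\zeta|/z\le(E\zeta^2)^{1/2}+o(\omega).\tag{13}$$
Let $u'$ be the net point nearest to $u$. Then $\omega'\asymp\omega$, because $E[Kf^2Z_k^2]\asymp\omega^2\geq n^{-1/2}$ changes by $O(1/n)$. Also $E(\zeta-\zeta')^2=o(\omega^2)$: use (12) where $K\ne K'$, and (A2) and (5) elsewhere. Lemma 2 for $\zeta-\zeta'$ now extends (13) to all $u$. With (11), this proves (T2).

*Computing the loadings.* Appendix A of [BCC] suggests a pilot fit with loadings $\hat M(E_n[Kf^2Z_k^2])^{1/2}$, where $\hat M=\max_i\|f_iZ_i\|_\infty$. One then substitutes the pilot residual for $v$ in $(E_n\zeta^2)^{1/2}$. The proof in [BCC] does not analyse this pilot.

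The procedure yields (11) if $\phi\ge1/\log n$, $E\zeta^2\gtrsim\omega^2$, and $\hat M$ exceeds a suitable constant. The proof in [BCC] already uses the first two conditions. To see the claim, note that the pilot penalties are $\asymp\hat M\phi\varepsilon$ and dominate the score by (6). The argument of Step 2 gives a pilot error
$$\|\Delta\|_1\lesssim Ms\varepsilon/\phi=o(\phi).$$
Also $\mathbb PZ_k^4\lesssim1$, by (6) for $Z_k^41_\Omega$. So the substitution changes $(E_n\zeta^2)^{1/2}$ by $O(\sqrt\pi\|\Delta\|_1)=o(\omega)$. I make no claim about this pilot outside these conditions.

### The window

By (3), $\rho\le\delta^2$. So the window $w=c/\log n$ used in the proof in [BCC] satisfies (T3) whenever $\phi\log n\to\infty$, for all $\pi$ allowed by (A5). The window in their algorithm is $w=10/(\sqrt{\pi\mathbb PZ_j^2}\,\log n)$. It satisfies (T3) whenever $\phi\sqrt\pi\log n\to\infty$.

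## 6. Why the printed statements need amending

In both examples, $V=\{1,2\}$, $\mathcal T=\{1/2\}$, and there is one conditioning event. The variables $X_1,X_2$ are i.i.d. Their density is smooth with bounded derivative, supported in $[1,2]$, and symmetric about $3/2$. Condition CI holds when the exponent of $\delta$ is small enough.

**Small density.** Let the density at $3/2$ be $\phi=\delta$. Take $K=1$, $Z=1$ and $s=\lceil\delta^{-2}\rceil$, so that $v=f=\delta$. Put $\eta=1/(\delta\sqrt n)$. Both
$$(\beta,r)=(3/2,\,0)\qquad\text{and}\qquad(\beta,r)=(3/2-\eta,\,\eta)$$
satisfy Condition CI, since $\eta^2\le s/n$ and $P[fv\eta]=\delta/\sqrt n$. The estimator, $\sigma$ and $\mathbb U_n$ are the same in both cases, while $\sigma^{-1}\sqrt n\,\eta=2$. So (1) without $B_{uj}$ cannot hold for both, whatever the tuning.

Now take $r=0$ and $s=1$ in the same model. Then $\hat\beta$ is a sample quantile of order $1/2-\lambda_1$. Its error is therefore of order $\varepsilon/\phi$, which exceeds the rate $\varepsilon/\sqrt\phi$ printed in [BCC, Theorem 1].

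**Wide window.** Fix a density that is positive at $3/2$. Take $Z=(1,X_{3-a})$ and $j=2$, and let $K$ be independent of $X$ with $\pi=\delta$. Then $f$ is constant, $\beta=(3/2,0)$ and $\gamma_1=3/2$.

Part (i) of the theorem does not use (T3), so whp the post-Lasso keeps the intercept. Hence $\mathbb P\tilde v=0$. At $\alpha=3$ every indicator in $\hat\psi_\alpha$ equals one whp, so $\mathbb P\hat\psi_3=0$. The window in the algorithm of [BCC] has half-width of order $1/(\sqrt\pi\log n)\to\infty$. Thus $\check\beta_2=3$ is a minimizer, although $\beta_2=0$.
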